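\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\stab}{\operatorname{\mathsf{stab}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\chr}{char}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\setlength{\parindent}{0pt}
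\setlength{\parskip}{7pt}

\title[Selfinjective algebras and orbit algebras]
{Realising selfinjective algebras of finite representation type as orbit algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skowro\'nski and Yamagata asked whether every selfinjective algebra of finite representation type over a field is socle equivalent to an orbit algebra of a tilted algebra of Dynkin type. We show that the answer is yes over every perfect field and no over every imperfect field, and we determine exactly which selfinjective Artin algebras have this property. Exceptions occur only in tree classes $A_n$ and $D_{3m}$. The proof combines a slice of the stable Auslander-Reiten quiver with the theorem of Igusa and Todorov on radical layers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Two families of algebras meet in this paper: \emph{selfinjective algebras of finite representation type} and \emph{orbit algebras of Dynkin type}. The first is defined by a finiteness condition and the second by a construction. We determine how far the construction accounts for the first family.

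\emph{Selfinjective algebras of finite representation type} include the blocks of finite groups with cyclic defect. If such an algebra is connected and not simple, then its stable Auslander-Reiten (AR) quiver has the form $\BZ\Delta/G$. Here $\Delta$ is a valued Dynkin diagram, called the tree class, and $G$ is an infinite cyclic group. This is due to Riedtmann \cite{Riedtmann1} over an algebraically closed field, and to Todorov \cite{Todorov} and Happel, Preiser and Ringel \cite{HPR} for all Artin algebras.

\emph{Orbit algebras of Dynkin type} are the algebras $\widehat B/G$, where $\widehat B$ is the repetitive category of a tilted algebra $B$ of Dynkin type and $G$ is an admissible infinite cyclic group of automorphisms; see Section \ref{sec:orbit}. They are selfinjective of finite representation type. So is any selfinjective algebra $A$ which is \emph{socle equivalent} to one of them, meaning that $A/\soc A$ is isomorphic to the quotient of $\widehat B/G$ by its socle.

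Over an algebraically closed field there are no other basic, connected, non-simple examples. This is the outcome of the classification in \cite{BLR}, \cite{HW}, \cite{RiedtmannA}, \cite{RiedtmannD} and \cite{Waschbusch}; see \cite[sec.\ 3]{Skowronski} for an account. Skowro\'nski and Yamagata \cite[problem 12.4]{SYsurvey} asked whether this remains true in general, and a positive answer is stated as a conjecture in \cite{BS1}.

{\bf Problem.} {\it Is every basic, connected, non-simple selfinjective algebra of finite representation type over an arbitrary field socle equivalent to an orbit algebra of Dynkin type?}

The positive results known to us come from the theory of deforming ideals of \cite{SYsocle}, and each has an extra hypothesis on the module category. They cover algebras with suitable stable slices \cite{BS1}, \cite{SYslice}, algebras with maximal almost split sequences \cite{BS2}, and algebras without short cycles \cite{JS}. The lack of a general picture over arbitrary fields is also noted in \cite[introduction]{Muro}.

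We solve the problem, and we do so in the setting of Artin algebras. Let $A$ be a basic, connected, non-simple selfinjective Artin algebra of finite representation type. Suppose that it has $\ell$ simple modules and that its tree class $\Delta$ has $n$ vertices. Its \emph{frequency} is
\[
  f=\ell/n;
\]
over an algebraically closed field this is the invariant of the same name in \cite{Asashiba}. The powers of the radical of the module category induce a filtration of $A$. The associated graded algebra $\bar A$ is called the \emph{standard form} of $A$.

Our first result needs no assumption on the base ring.

{\bf Theorem A} (Algebras of large frequency).
{\it The standard form $\bar A$ is an orbit algebra of Dynkin type. Moreover:
\begin{enumerate}
\item If $f>1$, then $A$ is isomorphic to $\bar A$.
\item If $f=1$, then $A$ is socle equivalent to $\bar A$.
\item If $f<1$, then either $\Delta=A_n$, or $\Delta=D_{3m}$ and $f\in\{\frac13,\frac23\}$.
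\end{enumerate}}

So the problem has a positive answer in all tree classes other than $A_n$ and $D_{3m}$. In these two there is an obstruction. Call an algebra $E$ \emph{fully cleft} if it has a subalgebra $S$ such that $E=S\oplus\rad E$ and $E$ is semisimple as an $S$-bimodule.

{\bf Theorem B} (Recognising orbit algebras).
{\it Let $K$ be the residue field of the base ring.
\begin{enumerate}
\item The algebra $A$ is socle equivalent to an orbit algebra of Dynkin type if and only if $A/\soc A$ is fully cleft. It is then socle equivalent to $\bar A$.
\item Exclude the case where $\chr K=2$ and $(\Delta,f)=(D_{3m},\frac13)$. Then $A$ is isomorphic to an orbit algebra of Dynkin type if and only if $A$ is fully cleft. It is then isomorphic to $\bar A$.
\end{enumerate}}

This leads to the solution of the problem.

{\bf Theorem C} (Perfect and imperfect fields).
{\it Let $K$ be a field.
\begin{enumerate}
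\item If $K$ is perfect, then every $K$-algebra $A$ as above is socle equivalent to an orbit algebra of Dynkin type. It is isomorphic to one unless $\chr K=2$ and $(\Delta,f)=(D_{3m},\frac13)$.
\item If $K$ is imperfect, then for each pair $(\Delta,f)$ in Theorem {\rm A(iii)} there is a $K$-algebra $A$ as above, of tree class $\Delta$ and frequency $f$, which is not socle equivalent to an orbit algebra of Dynkin type.
\item If $K$ is imperfect, then there is such a $K$-algebra for which socle equivalence fails even when isomorphisms are only required to be ring isomorphisms.
\end{enumerate}}

The examples in part (ii) include algebras which are not Nakayama algebras. Theorem B characterises all the exceptions, but we do not list them up to isomorphism.

The method resembles that of Holm and J\o rgensen \cite{HJ}. They identify certain stable module categories with orbit categories, namely higher cluster categories. They choose a slice of the stable AR quiver and check that the morphisms which could disturb the identification are too short to travel round the quiver. Like them we use a slice, but for the algebra instead of its stable category. A slice produces the tilted algebra $B$, and a comparison of lengths with the circumference of the quiver shows that almost all relations of $\bar A$ hold in $A$.

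The recognition theorem of Keller and Reiten \cite{KR}, used in \cite{HJ}, is replaced here by a criterion for tilted algebras due to Jaworska, Malicki and Skowro\'nski \cite{JMS}. Standard forms go back to Bongartz and Gabriel \cite{BG}, and to Igusa and Todorov \cite{IT} for Artin algebras. The use of a slice to cut out a tilted algebra is classical over algebraically closed fields \cite{BLR}, \cite{HW}. The changes of arrows in type $D$ are a version with division ring coefficients of those in \cite{RiedtmannD}.

Section \ref{sec:orbit} records the facts we need about orbit algebras. Section \ref{sec:standard} shows that the standard form is an orbit algebra, and Section \ref{sec:large} completes the proof of Theorem A. Section \ref{sec:AD} treats Dynkin types $A$ and $D$ in turn and proves Theorem B. Section \ref{sec:fields} proves Theorem C.

Throughout, $R$ is a commutative artinian local ring with residue field $K$, and $A$ is a basic, connected, non-simple selfinjective Artin $R$-algebra of finite representation type. Subalgebras and isomorphisms are $R$-linear unless we say otherwise. We write $\fmod$ for finitely generated right modules, $\stab$ for the stable module category, and $(-)^*$ for the $K$-dual. Paths are composed from left to right.

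\section{Orbit algebras}
\label{sec:orbit}

This section recalls the construction of orbit algebras and describes those of frequency less than one.

Let $B$ be a basic finite dimensional $K$-algebra with primitive orthogonal idempotents $e_i$ of sum $1$. The \emph{repetitive category} $\widehat B$ has objects $(i,z)$ with $z\in\BZ$. The morphisms within a level $z$ are given by $B$, those from level $z$ to level $z+1$ are given by the bimodule $B^*$, and there are no others. A group $G$ of automorphisms of $\widehat B$ is \emph{admissible} if it acts freely on the objects with finitely many orbits. The \emph{orbit algebra} is then
\[
  \widehat B/G=\bigoplus_{x,y}\ \bigoplus_{g\in G}\widehat B(x,gy),
\]
where $x$ and $y$ run through representatives of the orbits.

\begin{Lemma}
\label{lem:cleft}
An orbit algebra of Dynkin type is fully cleft, and so is its quotient by the socle.
\end{Lemma}

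\begin{proof}
Let $B$ be tilted of Dynkin type. It is representation-finite, its quiver has no oriented cycles, and the rings $e_iBe_i$ are division rings. For $i\ne j$, the algebra $(e_i+e_j)B(e_i+e_j)$ is therefore hereditary and representation-finite. By \cite{DR}, the product of the left and right dimensions of $e_iBe_j$ is at most $3$. So $e_iBe_j$ is zero or one-dimensional on one side. In particular it is zero or a simple bimodule, and the same holds for its dual.

The subalgebra $S=\prod_x\widehat B(x,x)$ of $\widehat B/G$ is a complement to the radical. Each summand $\widehat B(x,gy)$ is zero or a simple $S$-bimodule, by what we have just shown. The socle is a sub-bimodule of the radical, so the property passes to the quotient.
\end{proof}

\subsection{Small frequency over an algebraically closed field}
\label{subsec:Riedtmann}

Let $\widehat B/G$ be an orbit algebra of Dynkin type over an algebraically closed field, and suppose that its frequency is $f=t/s<1$, in lowest terms. We use the following part of the classification; see \cite{RiedtmannA}, \cite{RiedtmannD}, \cite{BLR}, \cite{Asashiba} and \cite[sec.\ 3]{Skowronski}.

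Either $\Delta=A_n$, or $\Delta=D_{3m}$ with $m\ge2$ and $s=3$. The group $G$ can be taken to be generated by $\gamma^t$, where $\gamma$ is an automorphism such that $\gamma^s$ acts on objects as the Nakayama automorphism. So $\widehat B/G$ is a $t$-fold cyclic covering of
\[
  \Lambda=\widehat B/\langle\gamma\rangle .
\]
The algebra $\Lambda$ is as follows.

\emph{Dynkin type $A$.}
Here $\Lambda$ is a Brauer tree algebra with exceptional multiplicity $s>1$. Its quiver is a union of oriented cycles which are attached to each other in a tree-like pattern; in particular, two cycles have at most one vertex in common. One cycle is exceptional, and only this one can be a loop. A path is called \emph{full} if it goes $s$ times round the exceptional cycle or once round another cycle. The full paths span the socle. We have the relations
\begin{itemize}
\item[(R1)] $ab=0$ when $a$ and $b$ are consecutive arrows on different cycles.
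\end{itemize}
The remaining defining relations identify full paths or kill paths which properly contain a full path.

\emph{Dynkin type $D$.}
Here $\Lambda$ is a modified Brauer tree algebra. Its quiver is a tree-like union of cycles of length at least two, together with one extra loop $\alpha$. This loop sits at a vertex $1$ which lies on a single cycle
\[
  1\xrightarrow{\ \beta_1\ }2\xrightarrow{\ \beta_2\ }\cdots
  \xrightarrow{\ \beta_{r-1}\ }r\xrightarrow{\ \beta_r\ }1,\qquad r\ge2 .
\]
We do not count $\alpha$ as a cycle. The full paths are the rotations of $\alpha\beta_1\cdots\beta_r$ and the paths which go once round one of the other cycles. They span the socle. We have (R1) and
\begin{itemize}
\item[(R2)] $\beta_r\beta_1=0$,
\item[(R3)] $\alpha^2=\beta_1\cdots\beta_r$.
\end{itemize}
The remaining defining relations concern full paths as before. It follows that
\begin{equation}
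\label{equ:D}
\begin{gathered}
  e_1\Lambda e_1=\langle e_1,\alpha,\alpha^2,\alpha^3\rangle,\qquad
  e_r\Lambda e_1=\langle\beta_r,\beta_r\alpha\rangle,\\
  e_r(\rad\Lambda)e_2=\langle\beta_r\alpha\beta_1\rangle .
\end{gathered}
\end{equation}

In both types, $e_i\Lambda e_j=0$ if $i\neq j$ and no cycle contains both vertices.

\section{The standard form}
\label{sec:standard}

This section proves the first assertion of Theorem A.

\subsection{Radical layers}

Let $\rad^q(-,-)$ be the powers of the radical of $\fmod A$. They vanish for large $q$, since $A$ has finite representation type. Put
\[
  \cG_q(X,Y)=\rad^q(X,Y)/\rad^{q+1}(X,Y),\qquad
  \cG(X,Y)=\bigoplus_{q\ge0}\cG_q(X,Y).
\]
This defines a graded category $\cG$, generated in degrees $0$ and $1$. It is $K$-linear because the maximal ideal of $R$ acts by radical morphisms. Identify $A$ with $\End_A(A)$ and set
\[
  F^qA=\rad^q(A,A),\qquad \bar A=\cG(A,A).
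\]
Then $F^1A=\rad A$, and $\bar A$ is the associated graded algebra of the filtration.

For $X$ indecomposable, let $S_X$ and $S^X$ be the simple contravariant and covariant functors on $\cG$ at $X$. The theorem on radical layers of Igusa and Todorov \cite{IT}, see also \cite{Iyama}, says that each almost split sequence $0\to\tau X\to M\to X\to0$ induces exact sequences
\begin{gather}
\label{equ:contra}
  0\to\cG(-,\tau X)\to\cG(-,M)\to\cG(-,X)\to S_X\to0,\\
\label{equ:co}
  0\to\cG(X,-)\to\cG(M,-)\to\cG(\tau X,-)\to S^{\tau X}\to0 .
\end{gather}
For $P$ indecomposable projective, and hence injective, there are also exact sequences
\begin{equation}
\label{equ:proj}
\begin{gathered}
  0\to\cG(-,\rad P)\to\cG(-,P)\to S_P\to0,\\
  0\to\cG(P/\soc P,-)\to\cG(P,-)\to S^P\to0 .
\end{gathered}
\end{equation}

The next result is the selfinjective case of the construction of standard forms in \cite{IT}. It has a short proof, which we include.

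\begin{Proposition}
\label{pro:standard}
The functor $\cG(A,-):\cG\to\fmod\bar A$ is an equivalence. The algebra $\bar A$ is selfinjective and has the same valued AR quiver as $A$.
\end{Proposition}

\begin{proof}
By \eqref{equ:contra} and \eqref{equ:proj}, the category of finite dimensional contravariant functors on $\cG$ has global dimension at most $2$. If $X$ is indecomposable and not projective, then \eqref{equ:contra} and \eqref{equ:co} give
\[
  \Ext^i(S_X,\cG(-,Y))=0\qquad\text{for } i=0,1 \text{ and all }Y .
\]
So each $\cG(-,Y)$ has an injective copresentation by sums of the functors $I_P=\cG(P,-)^*$ with $P$ indecomposable projective.

We claim that $I_P$ is projective. Its minimal projective resolution is governed by the groups
\[
  \Ext^i(I_P,S_X)\cong\Ext^i(S^X,\cG(P,-)).
\]
If $X$ is not projective, they are the cohomology groups of the complex obtained by applying $\cG(P,-)$ to the almost split sequence starting in $X$. They vanish by \eqref{equ:contra}. If $X$ is projective, they vanish for $i\ge2$ by \eqref{equ:proj}. Hence the minimal resolution has the form
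\[
  0\to\cG(-,Q_1)\xrightarrow{\ u\ }\cG(-,Q_0)\to I_P\to0,
\]
where $Q_0$ and $Q_1$ are projective $A$-modules and $u$ is a sum of classes of radical morphisms.

Suppose that $Q_1\ne0$, and choose a non-zero morphism $v:A\to Q_1$ with image in the socle. A radical morphism between injective modules kills the socle. So the non-zero class of $v$ in $\cG(A,Q_1)$ is killed by $u$, which is impossible. This proves the claim, and shows that $I_P\cong\cG(-,Q_0)$.

Restriction to the projective $A$-modules is fully faithful on functors copresented by sums of the $I_P$. Thus $\cG(A,-)$ is fully faithful. The restrictions of the $I_P$ are the indecomposable injective $\bar A$-modules, and they are projective by the claim. So $\bar A$ is selfinjective.

Every $\bar A$-module is the kernel of a morphism between injectives, and hence the restriction of the kernel of a morphism between sums of the $I_P$. The latter kernel is a second syzygy, so it is representable. Thus $\cG(A,-)$ is dense. The assertion about AR quivers follows from \eqref{equ:contra} and \eqref{equ:proj}.
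\end{proof}

\subsection{The covering}
\label{subsec:covering}

Write the stable AR quiver of $A$ as $\BZ\Delta/G$. Choose an integer valued function $d$ on the vertices of $\BZ\Delta$ which increases by $1$ along each arrow and satisfies $d(\tau x)=d(x)-2$. Each automorphism of $\BZ\Delta$ changes $d$ by a constant. Since $\BZ\Delta/G$ is finite, $G$ has a generator $g$ with
\[
  d(gx)=d(x)+N,\qquad N>0 .
\]
For each vertex $x$ which lies over the radical of an indecomposable projective, insert a projective vertex between $x$ and $\tau^{-1}x$, and give it the value $d(x)+1$. This produces a covering $\widetilde\Gamma$ of the full AR quiver of $A$.

By Proposition \ref{pro:standard}, all $\bar A$-modules are gradable. The indecomposable graded modules are the shifts $X\langle q\rangle$ of the modules $\cG(A,X)$, indexed so that
\[
  \Hom(X\langle q\rangle,Y\langle q'\rangle)=\cG_{q'-q}(X,Y).
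\]
To a vertex $x$ of $\widetilde\Gamma$ over $X$ assign the module $X\langle d(x)\rangle$. Distinct vertices give distinct modules because $N\ne0$. These modules are the indecomposables of a block $\cM$ of the category of graded modules, and its AR quiver is $\widetilde\Gamma$.

Let $\cP$ be the category of indecomposable projectives in $\cM$. Then $\cM=\fmod\cP$. The shift by $N$ is an automorphism of $\cP$ which we again call $g$, and
\begin{equation}
\label{equ:orbit}
  \bar A=\cP/\langle g\rangle .
\end{equation}

A non-zero morphism $X\to Y$ between indecomposables of $\cM$ is either an isomorphism or a sum of composites of irreducible morphisms. In the second case $d(X)<d(Y)$.

The Nakayama functor $\nu$ is an autoequivalence of $\cM$, so it changes $d$ by a constant $c$. We have $c>0$, since there is a non-invertible morphism $P\to\nu P$ with simple image. The formula $\Hom(P,X)\cong\Hom(X,\nu P)^*$ gives, for $P$ in $\cP$ and $X$ indecomposable,
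\begin{equation}
\label{equ:range}
  \Hom(P,X)\ne0\quad\Longrightarrow\quad d(P)\le d(X)\le d(P)+c .
\end{equation}
Both inequalities are strict if $X$ is not projective.

\subsection{The slice}

\begin{Theorem}
\label{thm:slice}
There is a tilted $K$-algebra $B$ of Dynkin type $\Delta$ such that $\cP\cong\widehat B$. Hence $\bar A$ is an orbit algebra of Dynkin type. If $h$ is the Coxeter number of $\Delta$, then
\[
  c=2(h-1)\qquad\text{and}\qquad f=N/c .
\]
\end{Theorem}

\begin{proof}
Let $W$ be the set of objects $P$ of $\cP$ with $1-c\le d(P)\le0$, and let $B$ be the endomorphism algebra of their sum. The proof has three steps.

\emph{The repetitive category.}
The set $W$ meets each $\nu$-orbit of $\cP$ once. For $P$ and $Q$ in $W$, it follows from \eqref{equ:range} that $\Hom(P,\nu^zQ)=0$ unless $z$ is $0$ or $1$. We also have the natural isomorphism $\Hom(P,\nu Q)\cong\Hom(Q,P)^*$. This says that $\cP\cong\widehat B$. In particular, $B$ is connected.

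\emph{The algebra $B$ is tilted.}
A non-zero composite between objects of $W$ only passes through objects of $W$. So $B$ is also a quotient of $\cP$, and $B$-modules are the $\cP$-modules supported on $W$. Let $T$ be the sum of the non-projective indecomposables $X$ of $\cM$ with $d(X)\in\{0,1\}$. These form a slice of $\BZ\Delta$. By the strict form of \eqref{equ:range}, the module $T$ is supported on $W$.

Let $P$ be in $W$. Then $d(P)\le0$ and $d(\nu P)\ge1$. There is a non-zero composite of irreducible morphisms from $P$ to $\nu P$, and it contains a step from level $0$ to level $1$. There are no irreducible morphisms between projective-injective modules, so one end of this step is a summand of $T$. Hence $\Hom(P,T)\neq0$, and $T$ is a sincere $B$-module.

By \cite{JMS}, an Artin algebra is tilted if it has a sincere module $T$ for which no indecomposable $X$ satisfies both $\Hom(X,T)\ne0$ and $\Hom(T,\tau_BX)\ne0$. Suppose that such an $X$ exists. It is not projective over $B$, hence not projective in $\cM$, and $\tau_BX$ is a submodule of its translate $\tau X$ in $\cM$; see \cite[lem.\ VIII.5.2]{ASS}. The first condition gives $d(X)\le1$. The second gives $d(X)-2=d(\tau X)\ge0$. This is a contradiction, so $B$ is tilted from a hereditary algebra $H$.

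\emph{The numerical invariants.}
By \cite{Happel} there are triangulated equivalences
\begin{equation}
\label{equ:Happel}
  \stab\widehat B\simeq\Db(B)\simeq\Db(H).
\end{equation}
The left hand side has AR quiver $\BZ\Delta$, so $H$ has Dynkin type $\Delta$. On the stable category we have $\nu\cong\tau\Sigma^2$, where $\Sigma$ is the suspension, and $\Sigma^2$ acts on $\BZ\Delta$ as $\tau^{-h}$. So $\nu$ acts as $\tau^{1-h}$, and $c=2(h-1)$.

The algebra $B$ has $n$ simple modules. Therefore any $c$ consecutive levels contain $n$ objects of $\cP$. By \eqref{equ:orbit}, any $N$ consecutive levels contain $\ell$ objects. Counting the objects in $cN$ consecutive levels gives $nN=\ell c$.
\end{proof}

We note two consequences for the filtration. By \eqref{equ:orbit}, there are integers $d_i$ such that
\begin{equation}
\label{equ:congruence}
  e_i\bar A_qe_j\ne0\quad\Longrightarrow\quad q\equiv d_i-d_j\pmod N .
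\end{equation}
Moreover,
\begin{equation}
\label{equ:socle}
  F^{c+1}A=0,\qquad F^cA=\soc A,\qquad \bar A_c=\soc\bar A .
\end{equation}
The first equality follows from \eqref{equ:range}, and it implies $F^cA\subseteq\soc A$. Each $(F^cA)e_i$ is non-zero because $\Hom(P,\nu P)\ne0$, and each $(\soc A)e_i$ is simple. This gives the second equality, and the same argument gives the third.

From now on, $E$ denotes either $A$ or $A/\soc A$ with the induced filtration. Its associated graded algebra $\bar E$ is $\bar A$ or $\bar A/\soc\bar A$, respectively.

\section{Large frequency}
\label{sec:large}

This section proves parts (i)--(iii) of Theorem A. When $f\ge1$, a correction to the product of two radical elements would have to go once more round the AR quiver, and there is no room for it to do so.

\begin{Lemma}
\label{lem:room}
Suppose that $f\ge1$. Let $S$ be a subalgebra of $E$, and let $E_q$ be $S$-sub-bimodules with $E_0=S$ and $F^qE=E_q\oplus F^{q+1}E$ for all $q\geq0$. Then $E=\bigoplus_qE_q$ is a grading, so $E\cong\bar E$.
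\end{Lemma}

\begin{proof}
Choose the idempotents $e_i$ in $S$. Let $x\in e_iE_qe_j$ and $y\in e_jE_{q'}e_k$ be non-zero. If $q$ or $q'$ is zero, then $xy\in E_{q+q'}$ by assumption. Otherwise \eqref{equ:congruence} shows that $xy$ lies in the sum of the $E_{q+q'+zN}$ with $z\ge0$. Since $N\ge c$, the terms with $z\geq1$ vanish by \eqref{equ:socle}.
\end{proof}

\begin{Theorem}
\label{thm:large}
If $f>1$, then $A\cong\bar A$. If $f=1$, then $A/\soc A\cong\bar A/\soc\bar A$.
\end{Theorem}

\begin{proof}
Take $E=A$ in the first case and $E=A/\soc A$ in the second. Then $\bar E$ is concentrated in degrees less than $N$. By \eqref{equ:congruence}, the filtration of a non-zero component $e_iEe_j$ has a single non-zero layer. Its degree $q(i,j)$ is zero precisely when $i=j$. Apply Lemma \ref{lem:room}, with $E_q$ the sum of the components for which $q(i,j)=q$.
\end{proof}

It remains to see when $f<1$ can occur.

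\begin{Lemma}
\label{lem:valued}
If $\Delta$ is not simply laced, then $f$ is an integer.
\end{Lemma}

\begin{proof}
The endomorphism rings of the indecomposables of $\Db(H)$ have two different $K$-dimensions $\delta_1$ and $\delta_2$. The automorphisms of $\BZ\Delta$ which preserve these dimensions are the powers of $\tau$. So $g$ and $\nu$ generate a cyclic group $C$ of translations. It acts freely on the objects of $\cP$ and preserves the dimensions of their endomorphism rings.

Let $n_i$ be the number of indecomposable projective $B$-modules whose endomorphism ring has dimension $\delta_i$. The Euler form of $B$ has determinant $\delta_1^{n_1}\delta_2^{n_2}$, and $n_1+n_2=n$. Hence the numbers $n_i$ are the same for $B$ as for $H$.

The group $C/\langle\nu\rangle$ acts freely on the set of $\nu$-orbits of $\cP$, so its order divides $n_1$ and $n_2$. Its order also divides $h-1$. In types $B_n$, $C_n$ and $G_2$, one of the $n_i$ is $1$. In type $F_4$ we have $n_1=n_2=2$ and $h-1=11$. Thus $C=\langle\nu\rangle$, and $c$ divides $N$.
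\end{proof}

\begin{Lemma}
\label{lem:forms}
Suppose that $\Delta$ is simply laced, and let $k$ be an algebraic closure of $K$. There are a division $K$-algebra $D$ and an algebra $B_0$, tilted from a path algebra of type $\Delta$ over $K$, such that
\[
  \widehat B\cong D\otimes_K\widehat B_0 .
\]
Moreover, $k\otimes_K\widehat B_0$ has an orbit algebra with the same AR quiver as $A$.
\end{Lemma}

\begin{proof}
The quiver $Q$ of $H$ is a tree, and its bimodules are one-dimensional on both sides. Hence $H\cong D\otimes_KKQ$ for a division algebra $D$. The functor $D\otimes_K-$ commutes with $\Hom$ and $\Ext$. It therefore sends the indecomposable $KQ$-modules to pairwise non-isomorphic indecomposable $H$-modules. These are all the indecomposables, since both sets are parametrised by the positive roots \cite{DR}. So each tilting $H$-module is induced from $KQ$, and $B\cong D\otimes_KB_0$. Since $D$ is a symmetric $K$-algebra, we get $\widehat B\cong D\otimes_K\widehat B_0$.

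By \eqref{equ:Happel}, the exact functors $D\otimes_K-$ and $k\otimes_K-$ identify the AR quiver of $\widehat B_0$ with those of $\widehat B$ and $k\otimes_K\widehat B_0$. All three are thus equal to $\widetilde\Gamma$. Over $k$, the category of indecomposable modules is the mesh category of $\widetilde\Gamma$; see \cite{BG}. So the action of $G$ on $\widetilde\Gamma$ induces an action on $k\otimes_K\widehat B_0$, and the orbit algebra has AR quiver $\widetilde\Gamma/G$.
\end{proof}

If $f<1$, then $\Delta$ is simply laced by Lemma \ref{lem:valued}. Lemma \ref{lem:forms} gives an orbit algebra over $k$ with the same tree class and frequency, and Subsection \ref{subsec:Riedtmann} gives part (iii) of Theorem A. Together with Theorems \ref{thm:slice} and \ref{thm:large}, this proves Theorem A.

\begin{Remark}
Suppose that the stable AR quiver of $A$ is that of a $u$-cluster category, so that $G$ is generated by $\tau^{-1}\Sigma^u$. Then $N=uh+2$, and $f>1$ for $u\ge2$. So $A$ is an orbit algebra over the field $K$, whatever the base ring $R$. This applies to the quivers considered in \cite{HJ}.
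\end{Remark}

\begin{Remark}
Part (ii) of Theorem A cannot be improved to an isomorphism. The ring $\BZ/p^2$ has frequency $1$ and is not fully cleft. For examples over fields, see the non-split Hochschild extensions in \cite{SYsocle}.
\end{Remark}

\section{Dynkin types $A$ and $D$}
\label{sec:AD}

This section proves Theorem B. The necessity of the two conditions is Lemma \ref{lem:cleft}, so it is enough to establish the following.

\begin{Theorem}
\label{thm:cleft}
Let $E$ be $A$ or $A/\soc A$, and suppose that $E$ is fully cleft. If $E=A$ and $(\Delta,f)=(D_{3m},\frac13)$, suppose also that $\chr K\ne2$. Then $E\cong\bar E$.
\end{Theorem}

Fix a subalgebra $S$ as in the definition of fully cleft, and choose the idempotents $e_i$ in $S$. By semisimplicity, there are sub-bimodules $E_q$ with $E_0=S$ and $F^qE=E_q\oplus F^{q+1}E$. If $f\ge1$, then Lemma \ref{lem:room} proves the theorem. For the rest of the section we assume $f=t/s<1$.

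\subsection{Lifting relations}
\label{subsec:lifting}

Let $\Lambda$ be the algebra attached in Subsection \ref{subsec:Riedtmann} to the orbit algebra over $k$ from Lemma \ref{lem:forms}. It is graded by means of $d$. The full paths have degree $c$, so all defining relations other than (R1)--(R3) have degree at least $c$.

The categories $\widehat B$ and $k\otimes_K\widehat B_0$ both arise from $\widehat B_0$ by extension of scalars. This gives the following description of $\bar A$.
\begin{itemize}
\item The quiver of $\bar A$ is the $t$-fold cyclic covering of that of $\Lambda$. Each arrow corresponds to a homogeneous bimodule which is one-dimensional on both sides.
\item A path gives a non-zero sub-bimodule of $\bar A$ precisely when its image in $\Lambda$ is non-zero.
\item In degrees less than $c$, the ideal of relations is generated by the lifts of (R1)--(R3). A lift of (R1) or (R2) is the tensor product of the two arrow bimodules. A lift of (R3) is the kernel of the map to $\bar A$ from the direct sum of the two bimodules belonging to $\alpha^2$ and $\beta_1\cdots\beta_r$.
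\end{itemize}

For each arrow $a$, choose a sub-bimodule $V_a\subseteq F^{\deg a}E$ which maps isomorphically onto the corresponding bimodule in $\bar E$. This is possible using the $E_q$. Let $U$ be the tensor algebra over $S$ of $\bigoplus_aV_a$, graded by the degrees of the arrows. There are homomorphisms
\[
  \varphi:U\to E,\qquad\bar\varphi:U\to\bar E .
\]
The second is surjective and is the associated graded map of the first, so both are surjective. The algebras $E$ and $\bar E$ have the same length over $R$. Hence Theorem \ref{thm:cleft} follows if the $V_a$ can be chosen so that
\begin{equation}
\label{equ:goal}
  \varphi(\Ker\bar\varphi)=0 .
\end{equation}

If $\rho\in e_iU_qe_j$ lies in $\Ker\bar\varphi$, then $\varphi(\rho)\in e_i(F^{q+1}E)e_j$. So $\varphi(\rho)=0$ unless $\bar E$ has a non-zero element from $i$ to $j$ of degree greater than $q$. We call such an element a \emph{deeper parallel} of $\rho$.

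Relations of degree at least $c$ have no deeper parallels, by \eqref{equ:socle}. Nor do the relations (R1). To see this, let $i\to j\to j'$ be consecutive arrows on different cycles of $\Lambda$. If neither is a loop, then $i\neq j'$ and no cycle contains both $i$ and $j'$, because the cycles form a tree-like pattern. So $e_i\Lambda e_{j'}=0$. If one arrow is a loop, then we are in type $A$ and the loop is the exceptional cycle. The other arrow then spans $e_i\Lambda e_{j'}$, and its degree is smaller than that of the relation.

\subsection{Dynkin type $A$}

The only relations in degrees less than $c$ are the lifts of (R1). So \eqref{equ:goal} holds for every choice of the $V_a$, and Theorem \ref{thm:cleft} is proved in this type.

\subsection{Dynkin type $D$}

We must deal with (R2) and (R3). Since $\alpha^3$ is a full path, $\alpha$ has degree $c/3$. By \eqref{equ:D}, the only possible deeper parallels are $\beta_r\alpha\beta_1$ for (R2) and $\alpha^3$ for (R3). In both cases the degree exceeds that of the relation by $c/3$.

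If $f=\frac23$, then $N=2c/3$. By \eqref{equ:congruence} there are no deeper parallels, and \eqref{equ:goal} holds.

Now let $f=\frac13$. Then $\bar A$ has the same quiver as $\Lambda$. We adjust two of the arrow bimodules.

\emph{The relation {\rm(R2)}.}
By \eqref{equ:D}, the bimodule $X=e_rEe_1$ has two layers, which correspond to $\beta_r$ and $\beta_r\alpha$. Let $X_1$ be the deeper one. Multiplication gives a bimodule homomorphism
\[
  \mu:X\otimes_SV_{\beta_1}\longrightarrow Y=e_r(\rad E)e_2 .
\]
If $Y=0$, there is nothing to do. Otherwise $Y$ has a single layer, which corresponds to $\beta_r\alpha\beta_1$, and $\mu$ restricts to an isomorphism $X_1\otimes_SV_{\beta_1}\to Y$.

The bimodule $V_{\beta_1}$ is invertible. Therefore $\Ker\mu=X_0\otimes_SV_{\beta_1}$ for a sub-bimodule $X_0$ with $X=X_0\oplus X_1$. Replace $V_{\beta_r}$ by $X_0$. Then $\varphi$ kills (R2).

\emph{The relation {\rm(R3)}.}
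The deeper parallel $\alpha^3$ lies in the socle. So if $E=A/\soc A$, we are done. Suppose that $E=A$ and $\chr K\ne2$, and write $V=V_\alpha$.

Multiplication identifies $V^{\otimes2}$ and $V^{\otimes3}$ with the sub-bimodules $V^2$ and $V^3=e_1(\soc A)e_1$ of $A$. Projection identifies the relation (R3) with $V^{\otimes2}$. So the restriction of $\varphi$ to this relation is a bimodule homomorphism
\[
  \varepsilon:V^{\otimes2}\to V^{\otimes3}.
\]
For a bimodule homomorphism $\lambda:V\to V^{\otimes2}$, replace $V$ by $\{\,v+\lambda(v)\mid v\in V\,\}$. This does not change $\bar\varphi$. As $V^4=0$, it changes $\varepsilon$ to
\[
  \varepsilon+1\otimes\lambda+\lambda\otimes1 .
\]

The bimodule $V$ is the division ring $e_1S$ twisted by an automorphism $\theta$. If $\theta$ is not inner, then the simple bimodules $V^{\otimes2}$ and $V^{\otimes3}$ are not isomorphic, so $\varepsilon=0$ already. If $\theta$ is inner, then $V$ has a generator $v$ which commutes with $e_1S$. We have $\varepsilon(v\otimes v)=z\,v\otimes v\otimes v$ with $z$ central in $e_1S$, and the choice $\lambda(v)=-\frac z2\,v\otimes v$ makes $\varepsilon$ zero.

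The relation (R2) does not involve $\alpha$, so it is still killed by $\varphi$. Hence \eqref{equ:goal} holds. This completes the proofs of Theorem \ref{thm:cleft} and Theorem B. \qed

\begin{Remark}
The exception in characteristic $2$ is necessary. Riedtmann's non-standard algebras \cite{RiedtmannD} have $(\Delta,f)=(D_{3m},\frac13)$. They are defined over an algebraically closed field, so they are fully cleft, but they are not isomorphic to their standard forms.
\end{Remark}

\section{Perfect and imperfect fields}
\label{sec:fields}

This section proves Theorem C. We take $R=K$.

\begin{Theorem}
\label{thm:perfect}
Suppose that $A/\rad A$ is a separable $K$-algebra, as is always the case when $K$ is perfect. Then $A$ is socle equivalent to the orbit algebra $\bar A$. It is isomorphic to $\bar A$ unless $\chr K=2$ and $(\Delta,f)=(D_{3m},\frac13)$.
\end{Theorem}

\begin{proof}
By Wedderburn's principal theorem, $A=S\oplus\rad A$ for a separable subalgebra $S$. The algebra $S\otimes_KS^{\mathrm{op}}$ is semisimple, so $A$ and $A/\soc A$ are fully cleft. Now apply Theorem B.
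\end{proof}

This gives part (i) of Theorem C. For the other two parts we need a way to see that an algebra is not fully cleft.

\begin{Lemma}
\label{lem:central}
Let $S$ be a subring of an artinian ring $E$ such that $E$ is a semisimple $S$-bimodule. Let $\sigma$ be a central element of $S$ such that left and right multiplication by $\sigma$ agree on each radical layer of $E$. Then $\sigma$ is central in $E$.
\end{Lemma}

\begin{proof}
The map $x\mapsto\sigma x-x\sigma$ is a nilpotent bimodule endomorphism of $E$ which preserves every sub-bimodule. It vanishes on each simple sub-bimodule, and hence on $E$.
\end{proof}

From now on, $K$ is imperfect of characteristic $p$. Choose $a\in K\setminus K^p$ and put $L=K(b)$, where $b^p=a$.

\begin{Theorem}
\label{thm:imperfect}
For each pair $(\Delta,f)$ in Theorem {\rm A(iii)}, there is a selfinjective $K$-algebra $A$ of finite representation type, with tree class $\Delta$ and frequency $f$, such that $A/\soc A$ is not fully cleft.
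\end{Theorem}

\begin{proof}
Write $f=t/s$ in lowest terms. The presentations in Subsection \ref{subsec:Riedtmann} make sense over any field. Let $A^\circ$ be the $t$-fold cyclic covering of one of these algebras over $L$, chosen with tree class $\Delta$ and frequency $f$. In type $A_n$, one takes a Brauer tree with $n/s$ edges and multiplicity $s$. Then $A^\circ$ is a graded orbit algebra of Dynkin type over $L$. Put $E=A^\circ/\soc A^\circ$. We will keep the ring $A^\circ$ and change the action of $K$.

\emph{A central element.}
In type $A$, let $\zeta$ be the sum of the lifts of all paths which go $t$ times round the exceptional cycle. These lifts are closed, and $\zeta$ is central by (R1). In type $D$, let $\zeta$ be the sum of the lifts of $\alpha^2$. It is central because (R2) and (R3) give $\alpha^2\beta_1=0=\beta_r\alpha^2$. In both types, $\zeta$ is homogeneous of positive degree less than $c$, so it is non-zero in $E$.

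No non-zero homogeneous central element of $E$ has positive degree less than $\deg\zeta$. Indeed, such an element is a combination of closed paths, so its degree is a multiple of $N$. We have $\deg\zeta=N$, except in type $D$ with $t=1$, where $\deg\zeta=2N$. In that case the only closed path of degree $N$ is $\alpha$, and it is not central because $\alpha\beta_1\ne0$ in $E$.

\emph{The action of $K$.}
Let $O$ be the completion of the polynomial ring $K[y]$ at the maximal ideal generated by $\pi=y^p-a$. Its residue field is $L$. By Cohen's structure theorem there is a ring isomorphism $O\cong L[[\pi]]$ which induces the identity on $L$. Sending $\pi$ to $\zeta$ gives a ring homomorphism from $O$ to the centre of $A^\circ$.

Let $A$ be the ring $A^\circ$, regarded as a $K$-algebra through $K\subset O$. It is finite dimensional, since $O/\pi^q$ is finite dimensional over $K$ for each $q$. It is selfinjective of finite representation type, with the same tree class and frequency as $A^\circ$. In the centre of $E=A/\soc A$ we have
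\[
  y^p-a\cdot1=\zeta ,
\]
where $a\cdot 1$ refers to the new action of $K$.

\emph{The obstruction.}
Suppose that the $K$-algebra $E$ is fully cleft with respect to $S$. Then $S\cong E/\rad E$ is a product of copies of $L$. Let $\sigma\in S$ correspond to $(b,\dots,b)$. We have $\sigma^p=a\cdot1$, because $S$ is a $K$-subalgebra. On each radical layer, $\sigma$ acts from both sides as the scalar $b$. So $\sigma$ is central by Lemma \ref{lem:central}, and
\[
  \zeta=(y-\sigma)^p .
\]
The element $y-\sigma$ is central and lies in the radical. Its homogeneous components are therefore central, of degree at least $\deg\zeta$. The right hand side thus lies in degrees at least $p\deg\zeta$, which is a contradiction.
\end{proof}

Together with Lemma \ref{lem:cleft}, this proves part (ii) of Theorem C. The algebras just constructed are orbit algebras when viewed as rings. The next example is not, and it proves part (iii).

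\begin{Example}
Let $\partial$ be the $K$-linear derivation of $L$ with $\partial(b)=1$. Let $L[[x]]$ be the ring of formal pseudo-differential operators of order at most zero, where $x$ stands for $\partial^{-1}$. Its multiplication is determined by
\[
  x\,l=\sum_{i\ge0}(-1)^i\,\partial^i(l)\,x^{i+1}\qquad\text{for }l\in L .
\]
The field $K$ is central. Dividing by $x^4$ gives a $K$-algebra of dimension $4p$,
\[
  A=K\langle b,x\rangle/(\,b^p-a,\ \ bx-xb-x^2,\ \ x^4\,).
\]
It is local, and its radical is generated by $x$ on either side. So $A$ is uniserial, hence selfinjective of finite representation type, with $(\Delta,f)=(A_3,\frac13)$.

Put $E=A/\soc A=A/(x^3)$. The graded ring associated with its radical filtration is the commutative ring $L[x]/(x^3)$. Suppose that $E$ is isomorphic as a ring to the quotient of an orbit algebra of Dynkin type by its socle. By Lemma \ref{lem:cleft}, there is a subring $S$ with $E=S\oplus\rad E$ over which $E$ is a semisimple bimodule. Let $\sigma\in S$ lift $b$. It is central by Lemma \ref{lem:central}.

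On the other hand, $\sigma=b+j$ with $j\in\rad E$. We have $jx=xj$ in $E$, because the associated graded ring is commutative and $\rad^3E=0$. Hence
\[
  \sigma x-x\sigma=bx-xb=x^2\ne0 ,
\]
which is a contradiction.
\end{Example}

\end{document}
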